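\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{step}{Step}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\mS}{\mathbb{S}}
\newcommand{\mH}{\mathbb{H}}
\newcommand{\mM}{\mathbb{M}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\Lz}{\Lambda^{(0)}}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[A short proof of the surgery formula]
{A short proof of the surgery formula for the smooth Yamabe invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ammann, Dahl, and Humbert showed that a surgery of codimension at
least~$3$ on a compact $n$-manifold $M$ cannot bring the smooth Yamabe
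invariant below $\min\{\sigma(M),\Lambda_n\}$, where $\Lambda_n$ is a
positive dimensional constant. We give a short proof of their theorem,
including the version for connected sums along submanifolds, with
constants at least as large as theirs. The Yamabe functional is
estimated directly by partitions of unity, so that neither Yamabe
minimizers on the glued manifold nor a blow-up analysis are needed.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Main result}

Let $M$ be a compact manifold of dimension $n\geq 3$. In each conformal
class, take the infimum of the total scalar curvature over the metrics
of unit volume. The supremum of these numbers is the smooth Yamabe
invariant $\sigma(M)$. Suppose that $N$ arises from $M$ by a surgery of
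codimension $n-k\geq 3$, which means that an embedded copy of
$S^k\times B^{n-k}$ is replaced by $B^{k+1}\times S^{n-k-1}$. Ammann,
Dahl, and Humbert \cite{ADH} proved that
\[
\sigma(N)\geq\min\{\sigma(M),\Lambda_n\}
\]
for a constant $\Lambda_n>0$ determined by $n$. The purpose of this
article is to give a short proof of this formula, in its general form
and without loss in the constant.

The precise statement is Theorem~\ref{thm.main}.
Section~\ref{sec.sum} sets up coordinates on the glued manifold, and
Section~\ref{sec.loc} contains the localization formula which is our
main tool. In Section~\ref{sec.const} we study the model spaces and show
that the constants are positive. The theorem is proved in
Section~\ref{sec.proof}. Section~\ref{sec.compare} is not needed for that
proof; it shows that our constants are no smaller than those
of~\cite{ADH}.

\subsection{Basic notions and earlier surgery formulas}

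Manifolds have no boundary and may be disconnected. We write $\xi^n$ for
the Euclidean metric, $\mS^n=(S^n,\sigma^n)$ for the unit sphere, and
$\Delta$ for the non-negative Laplacian. We put
\[
a:=\frac{4(n-1)}{n-2},\qquad p:=\frac{2n}{n-2}.
\]
By a \emph{test function} on a Riemannian $n$-manifold $(X,g)$ we mean a
Lipschitz function with compact support. We denote its $L^q$-norm by
$\|u\|_q$ and set $\|u\|_{H^1}^2:=\|du\|_2^2+\|u\|_2^2$. The energy of
$u$ and the conformal Yamabe constant of $(X,g)$ are
\[
E^g(u):=\int_X\bigl(a|du|^2+\Scal^g u^2\bigr)\,dv^g,
\qquad
\mu(X,g):=\inf_{u\not\equiv0}\frac{E^g(u)}{\|u\|_p^2}.
\]
Smooth test functions give the same infimum. For compact $M$ the number
$\mu(M,g)$ is finite, and $\sigma(M)=\sup_g\mu(M,g)$.

We use two classical facts. The first is conformal invariance. For a
smooth function $w>0$, the energy and the $L^p$-norm of $u$ in the metric
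$w^{p-2}g$ equal those of $wu$ in the metric $g$. The second is the sharp
Sobolev inequality \cite{AubinS,Talenti}, together with Aubin's upper
bound \cite{AubinY}, in the form
\begin{equation}\label{eq.sobolev}
\mu(\Omega,\xi^n)=\mu(\mS^n)=\sigma(S^n)=n(n-1)\Vol(\mS^n)^{2/n}
\end{equation}
for every non-empty open set $\Omega\subset\mR^n$.

The formula of \cite{ADH} has three predecessors, all of which it
contains. Gromov and Lawson \cite{GL} and Schoen and Yau \cite{SY} showed
that positivity of $\sigma$ survives surgeries of codimension at
least~$3$. Kobayashi \cite{Kobayashi} obtained $\sigma(N)\geq\sigma(M)$
for $k=0$. Petean and Yun \cite{PY} obtained
$\sigma(N)\geq\min\{\sigma(M),0\}$ for all $k\leq n-3$.

\subsection{Stronger version of the main result}

Throughout the article $0\leq k\leq n-3$ and $m:=n-k-1\geq2$. The model
spaces of \cite{ADH} are the products $\mM_c:=\mH_c^{k+1}\times\mS^m$,
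where $\mH_c^{k+1}$ is the simply connected space form of curvature
$-c^2$. We realize $\mM_c$ as $\mR\times\mR^k\times S^m$, with points
$(t,x,z)$ and metric
\[
G_c:=dt^2+e^{2ct}\xi^k+\sigma^m .
\]
In the notation of \cite[Section~3.3]{ADH} we set
\[
\Lz_{n,k}:=\inf_{c\in[-1,1]}\mu(\mM_c).
\]

\begin{theorem}\label{thm.main}
Let a compact manifold $W$ of dimension $k\leq n-3$ be embedded, with
trivialized normal bundles, in compact $n$-manifolds $M_1$ and $M_2$.
Then the connected sum $N$ of $M_1$ and $M_2$ along $W$ satisfies
\[
\sigma(N)\geq\min\bigl\{\sigma(M_1\amalg M_2),\Lz_{n,k}\bigr\}.
\]
Moreover, $\Lz_{n,k}>0$ and $\Lz_{n,0}=\sigma(S^n)$.
\end{theorem}

A $k$-dimensional surgery on $M$ is a connected sum with $S^n$ along a
standard $S^k\subset S^n$. Further,
$\sigma(M\amalg S^n)\geq\min\{\sigma(M),\sigma(S^n)\}$, as one sees by
applying \eqref{eq.two} below to the characteristic functions of $M$
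and $S^n$. This gives the formula stated at the beginning.

\begin{corollary}
If $N$ results from a compact $n$-manifold $M$ by a surgery of
codimension at least $3$, then $\sigma(N)\geq\min\{\sigma(M),\Lambda_n\}$,
where $\Lambda_n:=\min_{0\leq k\leq n-3}\Lz_{n,k}>0$.
\end{corollary}

In \cite[Theorem~1.3]{ADH} the place of $\Lz_{n,k}$ is taken by a
constant $\Lambda_{n,k}$, which is defined through solutions of the
Yamabe equation on the spaces $\mM_c$. The following comparison shows
that Theorem~\ref{thm.main} implies the formula with that constant as
well.

\begin{proposition}\label{prop.compare}
For $0\leq k\leq n-3$ we have $\Lz_{n,k}\geq\Lambda_{n,k}$.
\end{proposition}

The two constants are known to agree if $k\leq n-4$ or $n\leq6$, see
\cite[Theorem~3.1]{AG}, which builds on \cite{ADHsq,ADHlow,Grosse}. For
$k=n-3$ and $n\geq7$ we have not found the surgery formula with the
constant $\Lz_{n,k}$ in the literature.

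\subsection{Comparison to other proofs}

The only earlier proof known to us is that of \cite{ADH}. It takes Yamabe
minimizers for a degenerating family of metrics on $N$, and controls
their $L^2$-norms by a differential inequality along the neck. Five cases
of concentration or convergence are then treated separately. The
positivity of $\Lambda_{n,k}$ requires a further blow-up argument.

We keep the geometry of \cite{ADH}: the model spaces are theirs, and so
is the neck, up to minor changes. The analysis is replaced by three
observations about arbitrary test functions.
\begin{enumerate}
\item The scalar curvature of $\mM_c$ may be negative, but the energy
still dominates the $H^1$-norm, uniformly for $|c|\leq1$
(Lemma~\ref{lem.coercive}).
\item Hence a test function on the neck can be cut, at small cost, into
pieces which live on almost isometric copies of parts of the models. An
$L^2$-term is left to spare (Proposition~\ref{prop.neck}).
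\item The spare term pays for one more cut, which separates the neck from
the rest of $N$ (Section~\ref{subsec.glue}).
\end{enumerate}

The closest precedent for the second step is the proof of
\cite[Theorem~1.1]{AFP} by Akutagawa, Florit, and Petean. They use the
same kind of partition of unity on a product with one large factor, which
corresponds to $c=0$, and absorb the error in the positive scalar
curvature. Cutting off on a long neck goes back to Kobayashi
\cite{Kobayashi}. Sung \cite{Sung}, in an equivariant setting, absorbs
the gradient of a logarithmic cut-off function in the scalar curvature of
the neck. The positive number behind the first step already occurs in the
differential inequalities for solutions in \cite[Section~5]{ADH} and
\cite{ADHsq}. What we add is its use as a lower bound for the quadratic
form, where it takes over the role of positive scalar curvature in these
cut-off arguments.

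%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The connected sum along a submanifold}\label{sec.sum}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $W$, $M_1$, $M_2$ be as in Theorem~\ref{thm.main}, and let
$g=g_1\amalg g_2$ be a metric on $M:=M_1\amalg M_2$. The Gram--Schmidt
process deforms the given trivializations of the normal bundles into
orthonormal ones. For a small $R\in(0,1)$ the normal exponential map then
identifies the $R$-neighborhood of $W$ in $M_i$ with
$\{(x,y)\in W\times\mR^{n-k}:|y|<R\}$. On this set $r:=|y|$ is the
distance to $W$, and
\[
g_i=h_i+\xi^{n-k}+T_i .
\]
Here $h_i$ is the metric induced on $W$, and $T_i$ is a smooth symmetric
tensor which vanishes at the points with $y=0$. We extend $r$ to $M$ by
the value $R$, and we write $z:=y/|y|\in S^m$ for $y\neq0$.

Given $\epsilon\in(0,R)$, remove $\{r<\epsilon\}$ from $M$ and identify
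those boundary points in $M_1$ and $M_2$ which have the same coordinates
$(x,z)$. The result is the connected sum $N$ along $W$. The function $r$
descends to $N$. On $\{r<R\}\subset N$ we set
\[
t:=-\ln(r/\epsilon)\ \text{ on }M_1,\qquad
t:=\ln(r/\epsilon)\ \text{ on }M_2 .
\]
Then $(t,x,z)$ identifies this set with the product of an interval and
$W\times S^m$, which defines the smooth structure across $t=0$. By the
uniqueness of tubular neighborhoods, the diffeomorphism type of $N$
depends neither on $g$ nor on $\epsilon$. We have $r=\epsilon e^{|t|}$,
and on the part coming from $M_i$,
\begin{equation}\label{eq.cyl}
r^{-2}(h_i+\xi^{n-k})=dt^2+r^{-2}h_i+\sigma^m .
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A localization formula}\label{sec.loc}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A \emph{quadratic partition} is a locally finite family of locally
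Lipschitz functions $\chi_j$ with $\sum_j\chi_j^2=1$. Any locally finite
family of smooth functions $\zeta_j$ without a common zero gives one,
namely $\chi_j=\zeta_j(\sum_i\zeta_i^2)^{-1/2}$. In this way we obtain,
and fix, a smooth function $\eta$ on $\mR$ with compact support in
$(-1,1)$ and $\sum_{j\in\mZ}\eta(t-j)^2=1$.

The identity in the next lemma is the IMS formula from the theory of
Schr\"odinger operators, see \cite{Simon}.

\begin{lemma}\label{lem.loc}
For a quadratic partition $(\chi_j)$ and a test function $u$ on $(X,g)$
we have
\begin{align}
\sum_jE^g(\chi_ju)&=E^g(u)+a\int_X\sum_j|d\chi_j|^2\,u^2\,dv^g,
\label{eq.ims}\\
\sum_j\|\chi_ju\|_p^2&\geq\|u\|_p^2.\label{eq.mink}
\end{align}
If the partition consists of two functions $\chi_0,\chi_1$, then for all
$\mu\in\mR$ and $\lambda>0$,
\begin{equation}\label{eq.two}
\mu\|\chi_0u\|_p^2+\lambda\|\chi_1u\|_p^2
\geq\min\{\mu,\lambda\}\|u\|_p^2 .
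\end{equation}
\end{lemma}

\begin{proof}
Since $\sum_j\chi_j\,d\chi_j=0$, we have
$\sum_j|d(\chi_ju)|^2=|du|^2+u^2\sum_j|d\chi_j|^2$, which gives
\eqref{eq.ims}. Inequality \eqref{eq.mink} is the triangle inequality in
$L^{p/2}$ for the sum $u^2=\sum_j(\chi_ju)^2$. It implies \eqref{eq.two}
when $\mu\geq0$. When $\mu<0$, use $\|\chi_0u\|_p\leq\|u\|_p$ instead.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The constants \texorpdfstring{$\Lz_{n,k}$}{Lambda(0)}}
\label{sec.const}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section $c\in[-1,1]$, and $C$ stands for positive constants which
depend only on $n$ and $k$ and may change from one occurrence to the
next.

\subsection{The energy on the model spaces}

The scalar curvature of $\mM_c$ is the constant
\[
s_c:=m(m-1)-k(k+1)c^2 .
\]
Note that $|s_c|\leq n^2$ and $s_{\pm1}=(n-1)(n-2k-2)$. The next lemma is
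the essential use of the hypothesis $k\leq n-3$.

\begin{lemma}\label{lem.coercive}
Every test function on $\mM_c$ satisfies
$\|u\|_{H^1}^2\leq(n^2+2)E^{G_c}(u)$.
\end{lemma}

\begin{proof}
The volume element is $e^{kct}\,dt\,dx\,dz$. Integrating the mixed term
by parts in $t$, we find
\[
0\leq\int\Bigl(\partial_tu+\frac{kc}2u\Bigr)^2dv^{G_c}
=\|\partial_tu\|_2^2-\frac{k^2c^2}4\|u\|_2^2 .
\]
Hence $E^{G_c}(u)\geq(s_c+ak^2c^2/4)\|u\|_2^2$. The coefficient is an
affine function of $c^2$. At $c^2=0$ it equals $m(m-1)\geq2$, and at
$c^2=1$ it equals
\[
(n-1)(n-2k-2)+\frac{n-1}{n-2}\,k^2=\frac{n-1}{n-2}\,(n-k-2)^2>1 .
\]
Thus $\|u\|_2^2\leq E^{G_c}(u)$. Since $a\geq1$, it follows that
\[
\|du\|_2^2\leq E^{G_c}(u)-s_c\|u\|_2^2\leq(1+n^2)E^{G_c}(u).\qedhere
\]
\end{proof}

\subsection{Positivity, and the case \texorpdfstring{$k=0$}{k=0}}

\begin{proposition}\label{prop.pos}
We have $\Lz_{n,k}>0$ and $\Lz_{n,0}=\sigma(S^n)$.
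\end{proposition}

\begin{proof}
The substitution $y=e^{-t}z$ turns $G_1$ into the metric $|y|^{-2}\xi^n$
on $\mR^k\times(\mR^{n-k}\setminus\{0\})$. So $\mu(\mM_1)=\sigma(S^n)$ by
\eqref{eq.sobolev}. For $k=0$ the metric $G_c$ does not depend on $c$,
and the second claim follows.

For general $k$ we conclude that $\|v\|_p^2\leq C\|v\|_{H^1}^2$ for test
functions on $\mM_1$. On the slab $\{|t|<1\}$ we have
$e^{-4}G_1\leq G_c\leq e^4G_1$. Hence an inequality of the same form
holds on $\mM_c$ for $v$ supported in this slab. The isometry
$(t,x,z)\mapsto(t+j,e^{-cj}x,z)$ of $\mM_c$ carries it over to the slab
$\{|t-j|<1\}$. Now let $u$ be any test function on $\mM_c$, and put
$\chi_j:=\eta(t-j)$. Lemmas~\ref{lem.loc} and~\ref{lem.coercive} give
\begin{align*}
\|u\|_p^2\leq\sum_j\|\chi_ju\|_p^2
&\leq C\sum_jE^{G_c}(\chi_ju)\\
&\leq C\bigl(E^{G_c}(u)+\|u\|_2^2\bigr)\leq CE^{G_c}(u).
\end{align*}
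Therefore $\Lz_{n,k}\geq1/C$.
\end{proof}

\subsection{Metrics close to a model metric}

\begin{lemma}\label{lem.stable}
For every $\lambda\in(0,\Lz_{n,k})$ there is a
$\delta=\delta(n,k,\lambda)>0$ with the following property. Let $\gamma$
be a metric on an open subset $U$ of some $\mM_c$, $|c|\leq1$, such that
\[
e^{-\delta}G_c\leq\gamma\leq e^{\delta}G_c,\qquad
|\Scal^\gamma-s_c|\leq\delta .
\]
Then all test functions $u$ on $(U,\gamma)$ satisfy
$E^\gamma(u)\geq\lambda\|u\|_p^2+2\delta\|u\|_2^2$.
\end{lemma}

\begin{proof}
For small $\delta$, a comparison of the integrands followed by
Lemma~\ref{lem.coercive} gives
\begin{align*}
E^\gamma(u)-2\delta\|u\|_{L^2(\gamma)}^2
&\geq E^{G_c}(u)-C\delta\|u\|_{H^1(G_c)}^2\\
&\geq(1-C\delta)E^{G_c}(u)\\
&\geq(1-C\delta)\,\Lz_{n,k}\,e^{-n\delta/p}\|u\|_{L^p(\gamma)}^2 .
\end{align*}
The last coefficient tends to $\Lz_{n,k}$ as $\delta\to0$.
\end{proof}

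%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{thm.main}}\label{sec.proof}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Stronger version of Theorem~\ref{thm.main}}

We prove a statement about individual conformal classes, which
corresponds to \cite[Theorem~6.1]{ADH}.

\begin{theorem}\label{thm.strong}
Let $(M,g)$ and $N$ be as in Section~\ref{sec.sum}. For every $\theta>0$
there is a metric $g_\theta$ on $N$ with
\[
\min\bigl\{\mu(M,g),\Lz_{n,k}\bigr\}-\theta
\leq\mu(N,g_\theta)\leq\mu(M,g)+\theta .
\]
\end{theorem}

Since $\theta$ and $g$ are arbitrary, the left inequality and
Proposition~\ref{prop.pos} together give Theorem~\ref{thm.main}.

\subsection{Definition of the metrics}

We fix three smooth functions:
\begin{itemize}
\item $F>0$ on $\{r>0\}\subset M$, with $F=1/r$ where $r\leq R/2$;
\item $b:\mR\to[0,1]$, with $b(s)=0$ for $s\leq0$ and $b(s)=1$ for
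$s\geq1$;
\item $\varphi:\mR\to\mR$, with $|\varphi'|\leq1$ and $\varphi(s)=4-|s|$
for $|s|\geq1$.
\end{itemize}
The metrics depend on a small parameter $\rho\in(0,R/2)$ and a large
parameter $L>1$. In this section the constants implied by $O(\cdot)$ are
independent of $\rho$ and $L$.

Form $N$ with $\epsilon:=\rho e^{-4L}$. The \emph{neck} is the open set
\[
Z:=\{r<\rho\}=(-4L,4L)\times W\times S^m\subset N .
\]
For $t\in\mR$ put
\begin{gather*}
f(t):=L\varphi(t/L)-\ln\rho,\qquad
\tilde h_t:=h_1+b(t/L)(h_2-h_1),\\
\beta(t):=b(|t|/L-1).
\end{gather*}
Since $\varphi\geq0$ on $[-4,4]$, we have
\begin{equation}\label{eq.f}
|f'|\leq1,\qquad f''=O(1/L),\qquad e^{-f}\leq\rho\ \text{ on }Z .
\end{equation}
Let $g':=dt^2+e^{2f(t)}\tilde h_t+\sigma^m$ on $Z$, and define
\[
\hat g=\hat g_{\rho,L}:=
\begin{cases}
F^2g&\text{on }N\setminus Z,\\
g'+\beta r^{-2}T_i&\text{on the part of $Z$ coming from $M_i$.}
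\end{cases}
\]
For $|t|\leq L$ we have $\hat g=g'$. For $L\leq|t|<4L$ we have $e^f=1/r$
and $\tilde h_t=h_i$, so \eqref{eq.cyl} gives
\begin{equation}\label{eq.outer}
g'=r^{-2}(h_i+\xi^{n-k}),\qquad
\hat g=r^{-2}\gamma,\quad\text{where }\gamma:=h_i+\xi^{n-k}+\beta T_i .
\end{equation}
Here $\gamma$ is a convex combination of $h_i+\xi^{n-k}$ and $g_i$, and it
equals $g_i$ for $|t|\geq2L$. Thus $\hat g$ is a smooth Riemannian metric
on $N$, and
\begin{equation}\label{eq.conf}
\hat g=F^2g\quad\text{on }N\setminus\{|t|\leq2L\}=\{r>\rho e^{-2L}\}.
\end{equation}
We regard the last set also as an open subset of $M$.

\begin{lemma}\label{lem.scal}
On $Z$ we have
\[
|\hat g-g'|_{g'}=O(\rho),\qquad
\Scal^{\hat g}=s_{f'(t)}+O(\rho+1/L).
\]
\end{lemma}

\begin{proof}
The first estimate follows from \eqref{eq.outer} and $T_i=O(r)$.

Let $|t|\leq L$. For a family $\gamma_t$ of metrics on $W$ and
$S:=\frac12\gamma_t^{-1}\partial_t\gamma_t$, the Gauss and Riccati
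equations give
\[
\Scal^{dt^2+\gamma_t}
=\Scal^{\gamma_t}-2\,\partial_t\tr S-(\tr S)^2-\tr(S^2).
\]
Take $\gamma_t=e^{2f}\tilde h_t$. The first two $t$-derivatives of
$\tilde h_t$ are $O(1/L)$. By \eqref{eq.f} we obtain $S=f'\Id+O(1/L)$,
$\partial_t\tr S=O(1/L)$, and $\Scal^{\gamma_t}=O(\rho^2)$. The
right-hand side is therefore $-k(k+1)(f')^2+O(\rho^2+1/L)$, and the
factor $\mS^m$ adds $m(m-1)$.

Let $|t|\geq L$, so that $f'=\pm1$. The conformal change in
\eqref{eq.outer} gives
\[
\Scal^{\hat g}
=r^2\Scal^\gamma-2(n-1)\,r\Delta^\gamma r-n(n-1)|dr|_\gamma^2 .
\]
We compute in the coordinates $(x,y)$, using finitely many relatively
compact charts of $W$. The derivatives of $\beta$ of order $j\leq2$ are
$O(r^{-j})$, and $T_i$ is smooth and $O(r)$. So the coefficients of
$\gamma$ differ from those of $h_i+\xi^{n-k}$ by $O(r)$, their first
derivatives are $O(1)$, and their second derivatives are $O(1/r)$. It
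follows that
\[
\Scal^\gamma=O(1/r),\qquad
-\Delta^\gamma r=m/r+O(1),\qquad
|dr|_\gamma^2=1+O(r).
\]
Hence $\Scal^{\hat g}=(n-1)(2m-n)+O(r)=s_{\pm1}+O(\rho)$.
\end{proof}

\subsection{An estimate on the neck}

\begin{proposition}\label{prop.neck}
Let $\lambda\in(0,\Lz_{n,k})$, and let $\delta$ be given by
Lemma~\ref{lem.stable}. There are $\rho_0>0$ and $L_0>1$ such that, for
$\rho\leq\rho_0$ and $L\geq L_0$, every test function $u$ on
$(Z,\hat g)$ satisfies
\[
E^{\hat g}(u)\geq\lambda\|u\|_p^2+\delta\|u\|_2^2 .
\]
\end{proposition}

\begin{proof}
We begin with choices which do not involve $\rho$ or $L$. Take $\ell>0$
so large that $\ell^{-2}\sum_j\eta'(s-j)^2\leq\delta/(4a)$ for all
$s\in\mR$. Cover $W$ by finitely many charts $U_\nu$, so small that
\[
e^{-\delta/2}h_{i,\nu}\leq h_i\leq e^{\delta/2}h_{i,\nu}
\quad\text{on }U_\nu,\qquad i=1,2,
\]
for metrics $h_{1,\nu}$, $h_{2,\nu}$ with constant coefficients in the
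chart. Take a smooth quadratic partition $(\psi_\nu)$ on $W$ with
$\psi_\nu$ compactly supported in $U_\nu$.

The functions $\chi_{j\nu}:=\eta(t/\ell-j)\,\psi_\nu(x)$ form a quadratic
partition on $Z$. By \eqref{eq.f},
\[
\sum_{j,\nu}|d\chi_{j\nu}|_{g'}^2
=\ell^{-2}\sum_j\eta'(t/\ell-j)^2
+e^{-2f}\sum_\nu|d\psi_\nu|_{\tilde h_t}^2
\leq\frac{\delta}{4a}+O(\rho^2).
\]
For small $\rho$ we have $\hat g\geq g'/2$ by Lemma~\ref{lem.scal}, and so
\begin{equation}\label{eq.grad}
a\sum_{j,\nu}|d\chi_{j\nu}|_{\hat g}^2\leq\delta .
\end{equation}

Put $t_j:=j\ell$. The function $\chi_{j\nu}u$ has compact support in
\[
Z_{j\nu}:=\{(t,x,z)\in Z:\ |t-t_j|<\ell,\ x\in U_\nu\}.
\]
On this set we compare $\hat g$ with the metric
\[
G:=dt^2+e^{2f(t_j)+2c(t-t_j)}H+\sigma^m,
\]
where $c:=f'(t_j)\in[-1,1]$ and
$H:=h_{1,\nu}+b(t_j/L)(h_{2,\nu}-h_{1,\nu})$. Since $H$ has constant
coefficients, a linear change of the coordinates $x$ identifies
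$(Z_{j\nu},G)$ with an open subset of $\mM_c$. On $Z_{j\nu}$ we have
$e^{-\delta/2}H\leq\tilde h_{t_j}\leq e^{\delta/2}H$ and, uniformly
in~$j$,
\begin{gather*}
f(t)=f(t_j)+c(t-t_j)+O(\ell^2/L),\\
f'(t)=c+O(\ell/L),\qquad
\tilde h_t=\tilde h_{t_j}+O(\ell/L).
\end{gather*}
Together with Lemma~\ref{lem.scal} this shows that
$e^{-\delta}G\leq\hat g\leq e^\delta G$ and
$|\Scal^{\hat g}-s_c|\leq\delta$ on every $Z_{j\nu}$, once $\rho$ and
$1/L$ are small enough. Thus Lemma~\ref{lem.stable} applies to each
$\chi_{j\nu}u$. Using \eqref{eq.ims}, \eqref{eq.grad}, and
\eqref{eq.mink}, we conclude that
\begin{align*}
E^{\hat g}(u)+\delta\|u\|_2^2
\geq\sum_{j,\nu}E^{\hat g}(\chi_{j\nu}u)
&\geq\sum_{j,\nu}
\bigl(\lambda\|\chi_{j\nu}u\|_p^2+2\delta\|\chi_{j\nu}u\|_2^2\bigr)\\
&\geq\lambda\|u\|_p^2+2\delta\|u\|_2^2 .\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem~\ref{thm.strong}}\label{subsec.glue}

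Write $\mu:=\mu(M,g)$. Choose $\lambda\in(0,\Lz_{n,k})$ with
$\lambda\geq\Lz_{n,k}-\theta/2$, and let $\delta$, $\rho_0$, $L_0$ be as
in Proposition~\ref{prop.neck}.

The upper bound determines our choice of $\rho$. Take $w\in C^\infty(M)$
with $E^g(w)<(\mu+\theta)\|w\|_p^2$, and put $w_\rho:=b(r/\rho-2)\,w$. As
$\rho\to0$ we have $w_\rho\to w$ in $L^p$ and
$\|w_\rho-w\|_{H^1}^2=O(\rho^{n-k-2})\to0$. Fix $\rho\leq\rho_0$ so small
that $E^g(w_\rho)<(\mu+\theta)\|w_\rho\|_p^2$. The support of $w_\rho$
lies in $\{r\geq2\rho\}$. By \eqref{eq.conf} and conformal invariance,
$\mu(N,\hat g)\leq\mu+\theta$ for every $L$.

For the lower bound, put $\tau_0:=1+2\sqrt{a/\delta}$ and let
$L\geq\max\{L_0,\tau_0\}$. We measure depth in the neck by the function
$\tau$ which equals $\ln(\rho/r)=4L-|t|$ on $Z$ and vanishes on
$N\setminus Z$. Define a Lipschitz function on $N$ by
\[
\alpha:=
\begin{cases}
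0&\text{if }\tau\leq1,\\
\pi(\tau-1)/(2L)&\text{if }1\leq\tau\leq L+1,\\
\pi/2&\text{if }\tau\geq L+1.
\end{cases}
\]
Then $\chi_0:=\cos\alpha$ and $\chi_1:=\sin\alpha$ form a quadratic
partition, and $|d\chi_0|^2+|d\chi_1|^2=|d\alpha|^2$.

Let $u$ be a test function on $(N,\hat g)$. The function $\chi_0u$ has
compact support in $\{\tau<2L\}$, which is the set in \eqref{eq.conf}.
Hence $E^{\hat g}(\chi_0u)\geq\mu\|\chi_0u\|_p^2$. The function $\chi_1u$
has compact support in $Z$, so Proposition~\ref{prop.neck} applies to it.
Adding the two inequalities and using \eqref{eq.ims} and \eqref{eq.two},
we get
\begin{equation}\label{eq.glue}
E^{\hat g}(u)\geq\min\{\mu,\lambda\}\|u\|_p^2
+\int_N\bigl(\delta\sin^2\alpha-a|d\alpha|^2\bigr)u^2\,dv^{\hat g}.
\end{equation}

Outside $\{1<\tau<L+1\}$ the form $d\alpha$ vanishes almost everywhere.
On this set $\hat g=r^{-2}g$, so that $|d\tau|_{\hat g}=|dr|_g=1$. There
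we have $|d\alpha|\leq2/L$ and $\sin\alpha\geq2\alpha/\pi=(\tau-1)/L$,
and therefore
\[
\delta\sin^2\alpha-a|d\alpha|^2\geq\frac{\delta(\tau-1)^2-4a}{L^2}.
\]
Thus the integrand in \eqref{eq.glue} is non-negative outside
$K:=\{1\leq\tau\leq\tau_0\}$, and it is at least $-4aL^{-2}u^2$ on $K$.
Now $K$ is the subset $\{\rho e^{-\tau_0}\leq r\leq\rho e^{-1}\}$ of $M$
with the metric $r^{-2}g$, so its volume $V$ does not depend on $L$.
H\"older's inequality gives $\int_Ku^2\,dv^{\hat g}\leq V^{2/n}\|u\|_p^2$.
As $u$ was arbitrary,
\[
\mu(N,\hat g_{\rho,L})\geq\min\{\mu,\lambda\}-\frac{4aV^{2/n}}{L^2}.
\]
Choose $L$ so large that $4aV^{2/n}L^{-2}\leq\theta/2$, and set
$g_\theta:=\hat g_{\rho,L}$. This completes the proof of
Theorem~\ref{thm.strong}, and with it that of Theorem~\ref{thm.main}.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Proposition~\ref{prop.compare}}\label{sec.compare}
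%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The constant of \cite[Definition~3.2]{ADH} has the form
$\Lambda_{n,k}=\min\{\Lambda^{(1)}_{n,k},\Lambda^{(2)}_{n,k}\}$, and only
the first entry matters here. It is the infimum of all $\mu\in\mR$ for
which the equation
\begin{equation}\label{eq.yamabe}
a\Delta u+s_cu=\mu u^{p-1}
\end{equation}
has a non-negative solution $u\in C^2\cap L^2\cap L^\infty$ with
$0<\|u\|_p\leq1$ on some $\mM_c$, $|c|\leq1$. We show that
$\Lambda^{(1)}_{n,k}\leq\mu(\mM_c)$ for all $c\in[-1,1]$.

First, $\Lambda^{(1)}_{n,k}\leq\mu(\mS^n)$. Indeed, write
$G_1=|y|^{-2}\xi^n$ as in the proof of Proposition~\ref{prop.pos}. Let
$U$ be the positive multiple of $(1+|x|^2+|y|^2)^{-(n-2)/2}$ for which
the round metric $U^{p-2}\xi^n$ has volume $1$. Then
$u:=|y|^{(n-2)/2}U$ is a bounded solution of \eqref{eq.yamabe} on $\mM_1$
with $\mu=\mu(\mS^n)$ and $\|u\|_p=1$. Moreover
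$\|u\|_2^2=\int_{\mR^n}|y|^{-2}U^2\,dx\,dy$. Polar coordinates on $\mR^n$
show that this is finite, because $|y|^{-2}$ is integrable over $S^{n-1}$
when $n-k\geq3$.

It remains to treat those $c$ for which $\mu:=\mu(\mM_c)<\mu(\mS^n)$. We
show that the infimum $\mu$ is then attained by a solution of the
required kind. For $s_c>0$ this is due to Gro{\ss}e \cite{Grosse}.
Lemma~\ref{lem.coercive} makes the standard arguments of Lions
\cite{Lions}, Brezis and Lieb \cite{BL}, and Brezis and Kato \cite{BK}
available whatever the sign of $s_c$, and we give the details.

Write $E:=E^{G_c}$, and let $H^1$ be the completion of the space of test
functions in the $H^1$-norm. By Lemma~\ref{lem.coercive}, $E^{1/2}$ is an
equivalent Hilbert norm on $H^1$. Choose test functions $u_i\geq0$ with
$\|u_i\|_p=1$ and $E(u_i)\to\mu$. They are bounded in $H^1$.

\begin{step}
After composition with isometries, a subsequence of $(u_i)$ has a
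non-zero weak limit in $H^1$.
\end{step}

Fix $\mu'\in(\mu,\mu(\mS^n))$. A sufficiently small ball $B\subset\mM_c$
has $\mu(B,G_c)\geq\mu'$. This follows from \eqref{eq.sobolev}, since the
metric is $C^0$-close to $\xi^n$ in normal coordinates and
$\|v\|_2^2\leq\Vol(B)^{2/n}\|v\|_p^2$ on $B$. As $\mM_c$ is homogeneous,
it has a cover of bounded multiplicity by balls $B_j$ congruent to $B$,
such that the concentric balls of half the radius still cover.
Normalizing translates of one bump function, we get a quadratic partition
$(\chi_j)$ with $\chi_j$ compactly supported in $B_j$ and
$\sum_j|d\chi_j|^2$ bounded. By Lemma~\ref{lem.loc}, all test functions
satisfy
\begin{equation}\label{eq.aubin}
\mu'\|v\|_p^2\leq\mu'\sum_j\|\chi_jv\|_p^2\leq E(v)+C\|v\|_2^2 .
\end{equation}

Suppose that $\sup_j\|u_i\|_{L^2(B_j)}\to0$. With $q:=2+4/n\in(2,p)$,
H\"older's inequality and \eqref{eq.aubin} give
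\[
\int u_i^q=\sum_j\int(\chi_ju_i)^2u_i^{4/n}
\leq\sup_j\|u_i\|_{L^2(B_j)}^{4/n}\sum_j\|\chi_ju_i\|_p^2\to0 .
\]
Put $w_i:=\min\{u_i,1\}$ and $v_i:=u_i-w_i$. The functions $v_i^2$,
$v_iw_i$, and $w_i^p$ are bounded by $u_i^q$, so their integrals tend
to~$0$. In particular $\|v_i\|_p\to1$. Since
$\langle dv_i,dw_i\rangle=0$ almost everywhere and $E(w_i)\geq0$, we
obtain from \eqref{eq.aubin} that
\[
E(u_i)=E(v_i)+E(w_i)+2s_c\int v_iw_i\geq\mu'-o(1).
\]
This contradicts $E(u_i)\to\mu$. So, after passing to a subsequence and
applying isometries, $\|u_i\|_{L^2(B)}$ is bounded away from $0$. By
Rellich's theorem a further subsequence converges weakly in $H^1$, in
$L^2_{\rm loc}$, and almost everywhere to some $u\geq0$ with
$u\not\equiv0$.

\begin{step}
The limit $u$ has $\|u\|_p=1$ and solves \eqref{eq.yamabe} weakly.
\end{step}

Let $\vartheta:=\|u\|_p^p\in(0,1]$. The Brezis--Lieb lemma \cite{BL}
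states that $\|u_i\|_p^p-\|u_i-u\|_p^p\to\|u\|_p^p$ for every bounded
sequence in $L^p$ which converges almost everywhere to $u$. Hence
$\|u_i-u\|_p^p\to1-\vartheta$. By weak convergence,
\[
\mu=E(u)+\lim_{i\to\infty}E(u_i-u)
\geq\mu\bigl(\vartheta^{2/p}+(1-\vartheta)^{2/p}\bigr).
\]
As $\mu>0$ and $2/p<1$, this forces $\vartheta=1$ and $E(u)=\mu$. Thus
$u$ is a minimizer, and \eqref{eq.yamabe} is its Euler--Lagrange
equation.

\begin{step}
The function $u$ is bounded and of class $C^2$.
\end{step}

For $\kappa,D>0$ put $u_D:=\min\{u,D\}$ and $v:=uu_D^\kappa\in H^1$.
Almost everywhere we have
\[
|dv|^2\leq(1+\kappa)^2u_D^{2\kappa}|du|^2
\leq(1+\kappa)^2\langle du,d(uu_D^{2\kappa})\rangle .
\]
Testing \eqref{eq.yamabe} with $uu_D^{2\kappa}$ and using
$\mu\|v\|_p^2\leq E(v)$, we find for every $A\geq1$ that
\begin{align*}
\|v\|_p^2&\leq C\int(1+u^{p-2})v^2\\
&\leq2C\|u\|_{L^p(\{u>A\})}^{p-2}\|v\|_p^2
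+2CA^{p-2+2\kappa}\|u\|_2^2,
\end{align*}
where $C$ is independent of $A$ and $D$. Choose $A$ so large that the
coefficient of $\|v\|_p^2$ on the right is at most $1/2$, and let
$D\to\infty$. This gives $u\in L^{(1+\kappa)p}$. Hence $u$, and by
\eqref{eq.yamabe} also $\Delta u$, lies in $L^s$ for all
$s\in[2,\infty)$. All unit balls in $\mM_c$ are isometric, so interior
$W^{2,s}$-estimates with $s>n$ bound $u$ and $du$ uniformly. Schauder
theory then gives $u\in C^2$, see \cite[Chapters~6 and~9]{GT}.

Since also $u\in H^1\subset L^2$, the three steps show that
$\Lambda^{(1)}_{n,k}\leq\mu(\mM_c)$. Taking the infimum over $c$ we
obtain $\Lambda_{n,k}\leq\Lambda^{(1)}_{n,k}\leq\Lz_{n,k}$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{AFP}
K.~Akutagawa, L.~Florit, and J.~Petean, \emph{On Yamabe constants of
Riemannian products}, Comm. Anal. Geom. \textbf{15} (2007), 947--969.

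\bibitem{ADH}
B.~Ammann, M.~Dahl, and E.~Humbert, \emph{Smooth Yamabe invariant and
surgery}, J. Differential Geom. \textbf{94} (2013), 1--58,
arXiv:0804.1418.

\bibitem{ADHsq}
B.~Ammann, M.~Dahl, and E.~Humbert, \emph{Square-integrability of
solutions of the Yamabe equation}, Comm. Anal. Geom. \textbf{21} (2013),
891--916, arXiv:1111.2780.

\bibitem{ADHlow}
B.~Ammann, M.~Dahl, and E.~Humbert, \emph{Low-dimensional surgery and the
Yamabe invariant}, J. Math. Soc. Japan \textbf{67} (2015), 159--182.

\bibitem{AG}
B.~Ammann and N.~Gro{\ss}e, \emph{Relations between threshold constants
for Yamabe type bordism invariants}, J. Geom. Anal. \textbf{26} (2016),
2842--2882, arXiv:1502.05232.

\bibitem{AubinY}
T.~Aubin, \emph{\'Equations diff\'erentielles non lin\'eaires et
probl\`eme de Yamabe concernant la courbure scalaire}, J. Math. Pures
Appl. (9) \textbf{55} (1976), 269--296.

\bibitem{AubinS}
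T.~Aubin, \emph{Probl\`emes isop\'erim\'etriques et espaces de Sobolev},
J. Differential Geom. \textbf{11} (1976), 573--598.

\bibitem{BK}
H.~Brezis and T.~Kato, \emph{Remarks on the Schr\"odinger operator with
singular complex potentials}, J. Math. Pures Appl. (9) \textbf{58}
(1979), 137--151.

\bibitem{BL}
H.~Brezis and E.~Lieb, \emph{A relation between pointwise convergence of
functions and convergence of functionals}, Proc. Amer. Math. Soc.
\textbf{88} (1983), 486--490.

\bibitem{GT}
D.~Gilbarg and N.~Trudinger, \emph{Elliptic partial differential
equations of second order}, 2nd ed., Springer-Verlag, 1983.

\bibitem{GL}
M.~Gromov and H.~B. Lawson, \emph{The classification of simply connected
manifolds of positive scalar curvature}, Ann. of Math. (2) \textbf{111}
(1980), 423--434.

\bibitem{Grosse}
N.~Gro{\ss}e, \emph{The Yamabe equation on manifolds of bounded
geometry}, Comm. Anal. Geom. \textbf{21} (2013), 957--978,
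arXiv:0912.4398.

\bibitem{Kobayashi}
O.~Kobayashi, \emph{Scalar curvature of a metric with unit volume},
Math. Ann. \textbf{279} (1987), 253--265.

\bibitem{Lions}
P.-L. Lions, \emph{The concentration-compactness principle in the
calculus of variations. The locally compact case, part 2}, Ann. Inst.
H.~Poincar\'e Anal. Non Lin\'eaire \textbf{1} (1984), 223--283.

\bibitem{PY}
J.~Petean and G.~Yun, \emph{Surgery and the Yamabe invariant}, Geom.
Funct. Anal. \textbf{9} (1999), 1189--1199.

\bibitem{SY}
R.~Schoen and S.-T. Yau, \emph{On the structure of manifolds with
positive scalar curvature}, Manuscripta Math. \textbf{28} (1979),
159--183.

\bibitem{Simon}
B.~Simon, \emph{Semiclassical analysis of low lying eigenvalues, I},
Ann. Inst. H.~Poincar\'e Sect. A \textbf{38} (1983), 295--308.

\bibitem{Sung}
C.~Sung, \emph{Surgery and equivariant Yamabe invariant}, Differential
Geom. Appl. \textbf{24} (2006), 271--287.

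\bibitem{Talenti}
G.~Talenti, \emph{Best constant in Sobolev inequality}, Ann. Mat. Pura
Appl. (4) \textbf{110} (1976), 353--372.

\end{thebibliography}

\end{document}
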